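\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{claim}{Claim}

\title{Spectral clumping for an arbitrary rate of decay on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the moduli $|\widehat f|$ of Fourier transforms of functions $f\in L^2(\R)$ whose tail on the positive half-line is of order $e^{-cM(cx)}$ for some $c>0$. Here $M$ is an arbitrary function increasing to infinity, and the characterization is a real-variable condition on $\log|\widehat f|$. For a large class of rates it becomes a condition of Carleson type, and in particular it gives the exact converse of Malman's clumping theorem. With no regularity assumption on $M$, we deduce that decay of order $e^{-M(x)}$ forces the spectrum to clump if and only if $\liminf M(x)/\sqrt x>0$. We also obtain a necessary and sufficient condition on $M$ for the conclusion of Volberg's theorem, that $\log|\widehat f|$ is locally integrable on the whole line.
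\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-sided decay and the size of the spectrum}
We normalize the Fourier transform by $\widehat f(\zeta)=(2\pi)^{-1/2}\int_\R f(x)e^{-ix\zeta}\,dx$, and call a function \emph{Poisson integrable} if it is integrable against $dt/(1+t^2)$. By a theorem of Paley and Wiener, a non-zero weight $w\geq0$ in $L^2(\R)$ equals $|\widehat f|$ for some $f$ vanishing on a half-line exactly when $\log w$ is Poisson integrable. This paper finds the corresponding condition when $f$ merely decays there.

A \emph{clump} of $w$ is an interval on which $\log w$ is integrable. We say that $w$ is \emph{clumped} if it vanishes almost everywhere outside the union of its open clumps. Malman proved in \cite{clump} that $|\widehat f|$ is clumped whenever
\[ \rho_f(x):=\int_x^\infty|f(t)|\,dt=\mathcal O\big(e^{-c\sqrt x}\big) \]
for some $c>0$, and that $\sqrt x$ cannot be replaced by a smaller power.

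By a \emph{rate} we mean any non-decreasing unbounded function $M:[0,\infty)\to(0,\infty)$. We put
\[ r_f(x):=\Big(\int_x^\infty|f(t)|^2dt\Big)^{1/2},\qquad \D(M):=\big\{f\in L^2(\R): r_f(x)=\mathcal O(e^{-M(x)}),\ x\to+\infty\big\}. \]
If $\liminf M(x)/\log x>0$, our theorems hold equally with $\rho_f$ in place of $r_f$ (Remark \ref{rem:rho}).

\subsection{The moduli for an arbitrary rate}
An \emph{$M$-chain} consists of non-negative Poisson integrable functions $R_0,R_1,\dots$ and positive numbers $N_j,M_j$, $j\geq1$, with
\[ N_{j+1}\geq2N_j,\qquad M_{j+1}\geq M_j\geq M(N_j),\qquad \sum_j 1/M_j<\infty, \]
such that the sums $S_j:=R_0+\dots+R_j$ obey, for every $j\geq1$ and $x\in\R$, the implication
\begin{equation}\label{chain}
\int_\R\frac{R_j(t)}{(x-t)^2}\,dt>N_j\quad\Longrightarrow\quad S_{j-1}(t)\geq M_j\ \text{ for a.e. $t$ with } |t-x|<M_j/N_j .
\end{equation}
The chain \emph{carries} $w$ if its sum $S:=\sum_jR_j$ satisfies $e^{-S}\leq w$ almost everywhere and is finite almost everywhere on $\{w>0\}$.

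The term $R_0$ is the smallness permitted by the Paley--Wiener theorem. Each later $R_j$ is further smallness, which may be placed only well inside the set where the earlier terms have already pushed the function below $e^{-M_j}$. Write $M^{[c]}(x):=cM(cx)$.

\begin{mainthm}\label{A}
Let $M$ be a rate and let $w\geq0$ be a non-zero function in $L^2(\R)$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $c>0$ there is $f\in\D(M^{[c]})$ with $|\widehat f|=w$ almost everywhere.
\item For some $c>0$ there is an $M^{[c]}$-chain which carries $w$.
\end{enumerate}
\end{mainthm}

In either direction $c$ changes by an absolute factor. We do not know whether this factor can always be removed. It plays no role in the next two theorems, which concern the class $\D(M)$ itself.

\subsection{Condensation and sparseness}
For a rate $M$ we set
\[ \tau(x):=\int_x^\infty\frac{M(t)}{t^2}\,dt,\qquad h(s):=\inf_{x>0}M(x)\big(s+\tau(x)\big). \]
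A compact set is \emph{$h$-Carleson} if $\sum h(|\ell|)<\infty$, the sum being over its bounded complementary intervals $\ell$.

\begin{mainthm}\label{B}
Let $M$ be a rate with $\tau(1)<\infty$, and suppose that for some $C\geq1$ and every $x\geq1$
\begin{equation}\label{reg}
M(x)\geq\sqrt x/C\quad\text{or}\quad\tau(x)\leq CM(x)/x .
\end{equation}
A non-negative $w\in L^2(\R)$ equals $|\widehat f|$ for some $f\in\D(M)$ if and only if $\{w>0\}$ is, up to a null set, a countable union of $h$-Carleson sets on each of which $\log w$ is integrable. The ``if'' part does not require \eqref{reg}.
\end{mainthm}

For rates behaving like $\log x$, like $x^a$ with $0<a<1/2$, and like $\sqrt x/\log^\beta x$ with $\beta>0$, the gauge $h(s)$ is comparable for small $s$ to $s\log(1/s)$, $s^{(1-2a)/(1-a)}$ and $\log^{-2\beta}(1/s)$, respectively.

If $\liminf M(x)/\sqrt x>0$, then $h\geq\inf M(x)^2/x>0$, so $h$-Carleson sets are finite unions of intervals and points. For such rates with $\tau(1)<\infty$, \emph{the moduli $|\widehat f|$, $f\in\D(M)$, are therefore precisely the clumped weights}. This is Malman's theorem together with its exact converse. If $M(x)=o(\sqrt x)$, then $h(0+)=0$, and we may take $w=\one_E$ for a suitable nowhere dense compact set $E$ of positive measure.

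The last theorem assumes nothing about the rate.

\begin{mainthm}\label{C}
Let $M$ be a rate.
\begin{enumerate}[(a)]
\item If $\liminf M(x)/\sqrt x>0$, then $|\widehat f|$ is clumped for every $f\in\D(M)$. Otherwise there is $f\in\D(M)$ such that $\widehat f\neq0$ almost everywhere and $|\widehat f|$ has no clumps.
\item The function $\log|\widehat f|$ is locally integrable on $\R$ for every non-zero $f\in\D(M)$ if and only if there is no infinite sequence of pairs of positive numbers $(x_j,\ell_j)$ satisfying
\begin{equation}\label{ladder}
x_{j+1}\geq2x_j,\qquad x_j\ell_j\geq M(x_j),\qquad x_j\ell_j(\ell_j-\ell_{j+1})\geq M(x_{j+1})\,\ell_{j+1}.
\end{equation}
\end{enumerate}
\end{mainthm}

Part (b) contains the local form, on the line, of Volberg's theorem as improved by Brennan (Remark \ref{rem:volberg}). Part (a) shows that \eqref{reg} cannot be dropped from Theorem \ref{B} (Remark \ref{rem:reg}).

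\subsection{Earlier work}
On the circle these questions are dual to the splitting problem for weighted polynomial approximation, and they have been studied for regular rates. Khrushchev \cite{khr} introduced the Carleson-type description for indicator weights. Two conjectures of Kriete and MacCluer \cite{km} on general weights were proved by Malman \cite{revisit} and by Bergqvist and Malman \cite{bm}. Functions of rapid one-sided decay living on a clump are produced in \cite{clump}, and for concave rates in \cite{shift}.

More recently, Malman \cite{critical} removed the integrability condition from Khrushchev's uniqueness theorem for regular gauges, and deduced the sharpness of the square-root condition on the circle. Thus the case $M=o(\sqrt x)$ of Theorem \ref{C}(a) is essentially known, and so is the form of the condition in Theorem \ref{B} for regular rates. Volberg's theorem is from \cite{volberg}, and Brennan's improvement is presented in the addendum to \cite{koosis}. That it needs some regularity of the rate is known from the work of Borichev and Volberg \cite{bv}.

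To our knowledge, Theorem \ref{A}, the criteria of Theorem \ref{C} for general rates, and the exact realization of the modulus in Theorem \ref{B} are new. The proofs do not use the results just listed. They do use Beurling's idea of comparing successive truncations in thin strips (see \cite[Chapter VII]{koosis}) and classical arguments of Cartan and Littlewood. The iteration in Proposition \ref{prop:modulus} is modelled on Aleksandrov's construction of inner functions \cite{aleks}.

\subsection{Notation}
We write $z=x+iy$, $\H=\{y>0\}$, and $D(z,r)$ for an open disk. The spaces $H^2$ and $H^\infty$ are the Hardy classes of $\H$. Inequalities between measurable functions hold almost everywhere. The constants $C_0,C_1,C_2$ are absolute.

\section{Preliminaries}

\subsection{Hardy classes}
We refer to \cite[Chapter II]{garnett} for the following facts. A function $f\in L^2(\R)$ vanishes on $(N,\infty)$ if and only if $e^{iNz}\widehat f\in H^2$. For Poisson integrable $R\geq0$, the outer function
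\begin{equation}\label{outer}
\Theta[R](z):=\exp\Big(\frac i\pi\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)R(t)\,dt\Big)
\end{equation}
lies in $H^\infty$ and has modulus $e^{-R}$ on $\R$.

Suppose that $e^{i\nu z}F$ is a non-zero element of the unit ball of $H^\infty$. Its canonical factorization can be written as
\begin{equation}\label{riesz}
v(z):=\nu y-\log|F(z)|=\alpha y+\int_{\overline\H}K(z,\zeta)\,dm(\zeta),\qquad \alpha\geq0,
\end{equation}
where $K(z,\zeta)=\frac1{2\Im\zeta}\log\big|\frac{z-\bar\zeta}{z-\zeta}\big|$ for $\zeta\in\H$, and $K(z,t)=y/|z-t|^2$ for $t\in\R$. The positive measure $m$ gives the mass $2\Im\zeta$ to each zero $\zeta$, counted with multiplicity. On $\R$ it is the sum of $\pi^{-1}\log(1/|F|)\,dt$ and a singular measure. We call $m$ the \emph{mass} of $F$, and put
\[ q(z):=\alpha+\int_{\overline\H}\frac{dm(\zeta)}{|z-\bar\zeta|^2}. \]
The inequalities $y/|z-\bar\zeta|^2\leq K(z,\zeta)\leq y/|z-\zeta|^2$ show that
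\begin{equation}\label{qv}
y\,q(z)\leq v(z).
\end{equation}
Note also that $q(x+iy)$ is finite and non-increasing in $y$.

\subsection{Two lemmas on masses}

\begin{lem}\label{cartan}
Let $x_0\in\R$ and $r>0$. Then $v\leq C_0\,r\,q(x_0+ir)$ on $\H\cap D(x_0,5r)$, outside a union of disks whose diameters have sum less than $r/2$.
\end{lem}

\begin{proof}
Put $\Lambda=rq(x_0+ir)$, and let $m'$ be the restriction of $m$ to $D(x_0,10r)$. On $D(x_0,5r)$, the term $\alpha y$ and the measure $m-m'$ together contribute at most $25\Lambda$ to \eqref{riesz}. The total mass of $m'$ is at most $121r\Lambda$. By Vitali's covering lemma, the points $z$ for which $m'(D(z,s))>2500\Lambda s$ for some $s$ can be covered by disks of total diameter at most $1210r/2500$.

If $s=|z-\zeta|<y/2$, then $K(z,\zeta)\leq y^{-1}\log(3y/s)$. It follows that in all cases $K(z,\zeta)\leq k(s):=\min(y/s^2,3/\sqrt{ys})$. The function $k$ decreases and $\int_0^\infty k\leq7$. Hence $\int K\,dm'\leq7\cdot2500\Lambda$ outside the disks.
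\end{proof}

For a rectangle $P=[a,b)\times[0,t)$, the \emph{rim} of $P$ is $\partial P\cap\H$, and $d(P):=b-a+t$.

\begin{lem}\label{littlewood}
Let $F_1,F_2$ be as in \eqref{riesz}, possibly with different $\nu$, and let $m_1,m_2$ be their masses. Suppose that on the rim of $P$ the function $|F_1|$ is bounded away from zero and $|F_2/F_1-1|\leq\delta\leq1/2$. Then $|m_1(P)-m_2(P)|\leq2\delta\,d(P)$.
\end{lem}

\begin{proof}
Let $F$ be one of the two functions, and let $\gamma_\eta$ be the part of the rim which runs from $a+i\eta$ to $b+i\eta$. Choose $\eta>0$ so that $F$ has no zeros on $[a,b]+i\eta$. Littlewood's formula states that
\[ \int_a^b\log\frac1{|F(x+i\eta)|}\,dx+2\pi\sum_{\zeta\in P,\ F(\zeta)=0}(\Im\zeta-\eta)^+=-\Re\int_{\gamma_\eta}\log F\,dz \]
for any branch of $\log F$ continuous on $\gamma_\eta$. (It is immediate for zero-free $F$ and for $F=z-\zeta$, and it is additive.)

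The mass has no atom at $a$ or $b$, since $v$ is bounded on the rim. The integral $\int_a^bK(x+i\eta,\zeta)\,dx$ is at most $\pi$, and is $\mathcal O(|\zeta|^{-2})$ for large $\zeta$. As $\eta\to0$ it tends to $\pi\one_{(a,b)}(\zeta)$ for $\zeta\neq a,b$. So the left-hand side tends to $\pi m(P)$. The right-hand sides for $F_1$ and $F_2$ differ by at most $2\delta\cdot2d(P)$.
\end{proof}

\subsection{A kernel which reproduces analytic functions}

\begin{lem}\label{kernel}
For $r>0$ and an integer $n\geq1$ there is an entire function $\psi$ of exponential type at most $3en/r$, with $\|\psi\|_{L^1(\R)}\leq3$, which has the following property. Suppose that $|g|\leq1$ on $\R$, and that on $[x-r,x+r]$ the function $g$ agrees with a function analytic near $\overline{D(x,r)}$ and bounded on that disk by $B\geq1$. Then $|(g*\psi)(x)-g(x)|\leq4Be^{-n}$.
\end{lem}

\begin{proof}
Put $\sigma=e/r$, $\Lambda=n\sigma$ and $\psi(t)=V(t)\big(\frac{\sin\sigma t}{\sigma t}\big)^n$, where $V(t)=\frac1\Lambda\int_\Lambda^{2\Lambda}\frac{\sin\lambda t}{\pi t}\,d\lambda$ is the de la Vall\'ee Poussin kernel. We have $\|V\|_1\leq3$.

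Take $x=0$ and $u(z)=g(z)\big(\frac{\sin\sigma z}{\sigma z}\big)^n$. For real $|t|\geq r$ we have $|u|\leq e^{-n}$, so these $t$ contribute at most $3e^{-n}$ to $\int uV$. On the circle $|z|=r$ we have $|u|\leq Be^{-n}e^{\Lambda|y|}$. In the integral $\int_{-r}^ru(t)\frac{e^{i\lambda t}-e^{-i\lambda t}}{2\pi it}\,dt$, move the path to the lower semicircle, and then move the term with $e^{i\lambda z}$ to the upper one. The residue is $g(0)$, and for $\lambda\geq\Lambda$ each semicircle contributes at most $Be^{-n}/2$.
\end{proof}

\subsection{A choice of scales}
Given $L\geq2$ and $n_0>0$, let $n_{j+1}$ be the first of the numbers $Ln_j,L^2n_j,\dots$ at which $M$ is at least $LM(n_j)$. Then
\begin{equation}\label{scales}
n_{j+1}\geq Ln_j,\qquad M(n_{j+1}/L)<LM(n_j)\leq M(n_{j+1}).
\end{equation}

\section{Strategy of the proofs}

All three theorems rest on two claims, which are proved in Section \ref{sec:A}.

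\begin{claim}\label{claim1}
Suppose that the sum $S$ of an $M$-chain is finite on a set of positive measure. Then there is a function $\Phi$ with $|\Phi|\leq e^{-S}$, non-zero almost everywhere on $\{S<\infty\}$, such that
\begin{equation}\label{mult}
\widehat f=\Phi g,\quad g\in H^2\quad\Longrightarrow\quad r_f(x)\leq\|g\|_2\,e^{-\frac32M(x/150)},\quad x>0.
\end{equation}
\end{claim}

\begin{claim}\label{claim2}
There is an absolute constant $c>0$ with the following property. If $f\in L^2(\R)$ is non-zero and either $r_f$ or $\rho_f$ is $\mathcal O(e^{-M})$, then $|\widehat f|$ is carried by an $M^{[c]}$-chain.
\end{claim}

Claim \ref{claim2} gives (i)$\Rightarrow$(ii) in Theorem \ref{A}. The converse is the case of a single set in the next consequence of Claim \ref{claim1}.

\begin{prop}\label{prop:modulus}
Let $w\geq0$ be in $L^2(\R)$. Suppose that $\{w>0\}$ is covered, up to a null set, by countably many sets $E_n$ such that each $w\one_{E_n}$ is non-zero and carried by an $M$-chain. Then $w=|\widehat f|$ for some $f$ with $r_f(x)\leq e^{-M(x/150)}$, $x>0$.
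\end{prop}

\begin{proof}
Let $\Phi_n$ be given by Claim \ref{claim1}. For $0<s<1$, the function $\Phi=\sum_{n\geq1}2^{-n}s^n\Phi_n$ satisfies \eqref{mult} and $|\Phi|\leq\min(1,w)$. At almost every point of $\{w>0\}$ it is a non-trivial power series in $s$. By Fubini's theorem we may therefore fix $s$ so that $\Phi\neq0$ almost everywhere on $\{w>0\}$.

We construct $u_1,u_2,\dots$ so that $d_n:=w-|u_1+\dots+u_{n-1}|\geq2^{1-n}w$. Given $d_n$, let $g_n\in H^2$ be the outer function with
\[ |g_n(x)|=\min\Big(\frac{d_n(x)}{2|\Phi(x)|},\frac{K_n}{1+|x|}\Big), \]
where the first entry is read as $+\infty$ if $w(x)=0$. That entry is at least $2^{-n}$, so $g_n$ exists. Take $K_n$ so large that $\|\Phi g_n\|_2\geq\|d_n\|_2/3$, and set $u_n=e^{is_nx}\Phi g_n=\widehat{f_n}$. Then $d_{n+1}\geq d_n/2$.

Increasing $s_n$ translates $f_n$ to the left. By \eqref{mult} and the Riemann--Lebesgue lemma, for large $s_n$ we have
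\[ r_{f_n}(x)\leq2^{-n}e^{-M(x/150)},\qquad\sum_{k<n}|\langle u_n,u_k\rangle|\leq2^{-n}. \]
The partial sums of $\sum u_n$ are dominated by $w$, so the second inequality gives $\sum\|u_n\|_2^2<\infty$ and then convergence of the series in $L^2$. Since $\|d_n\|_2\leq3\|u_n\|_2\to0$, the function $f=\sum f_n$ is as required.
\end{proof}

\begin{remark}\label{rem:rho}
Suppose that $\liminf M(x)/\log x>0$. Claim \ref{claim2} covers both tails. In the other direction, the Cauchy--Schwarz inequality on dyadic intervals shows that $r_f=\mathcal O(x^{-1}e^{-M})$ implies $\rho_f=\mathcal O(e^{-M})$. So it suffices to construct our functions for $AM$ with $A$ large. The conditions under which Theorems \ref{B} and \ref{C} assert existence are unaffected by this change. For Theorem \ref{A}, note that multiplying all $R_j,N_j,M_j$ by $A\geq1$ turns an $M$-chain carrying $w$ into an $AM(\cdot/A)$-chain carrying $w$.
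\end{remark}

\section{Proof of Theorem \ref{A}}\label{sec:A}

\subsection{Construction of the multiplier}
We prove Claim \ref{claim1}. Put $y_j=M_j/N_j$, and let $U_j$ be the union of the intervals $(x-y_j,x+y_j)$ over all $x$ for which the integral in \eqref{chain} exceeds $N_j$. Then $S_{j-1}\geq M_j$ on $U_j$. Our assumptions imply that $U_j\neq\R$ and $M_j\geq2j$ for large $j$. After absorbing finitely many terms into $R_0$ and renumbering, this holds for all $j\geq1$.

Let $\Theta_j=\Theta[3R_j]$, and let $\psi_j$ be the kernel of Lemma \ref{kernel} with $r=y_j/2$ and $n=\lceil4M_j\rceil$. Its type is at most $75N_j$. Define
\[ \chi_j:=\Theta_j\cdot(\overline{\Theta_j}*\psi_j),\qquad j\geq1. \]
Then $e^{75iN_jz}\chi_j\in H^\infty$, and $|\chi_j|\leq3e^{-3R_j}$ on $\R$.

Let $x\notin U_j$. The integral in \eqref{chain} is at most $N_j$ throughout $(x-y_j,x+y_j)$. It is infinite at every Lebesgue point at which $R_j>0$, so $R_j=0$ on this interval. There $\overline{\Theta_j}=1/\Theta_j$, and \eqref{outer} continues $\Theta_j$ analytically to $D(x,y_j)$. For $|z-x|\leq y_j/2$,
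\[ \big|\log|\Theta_j(z)|\big|\leq\frac3\pi\cdot\frac{y_j}2\cdot4N_j\leq2M_j. \]
Lemma \ref{kernel} now gives
\begin{equation}\label{chi}
|\chi_j(x)-1|\leq4e^{-2M_j},\qquad x\notin U_j.
\end{equation}
In particular the entire function $\overline{\Theta_j}*\psi_j$ is not identically zero, so $\chi_j\neq0$ almost everywhere.

Put $\Phi_j=\Theta_0\chi_1\cdots\chi_j$. At a given point, let $k$ be the largest index $k\leq j$ such that the point lies in $U_k$, with $k=0$ if there is none. Then $3^k\leq e^{S_j}$, because $S_j\geq M_k\geq2k$ when $k\geq1$. Together with \eqref{chi} this yields
\[ |\Phi_j|\leq2\cdot3^ke^{-3S_j}\leq2e^{-2S_j}. \]
Considering $U_j$ and its complement separately, we get $|\Phi_j-\Phi_{j-1}|\leq8e^{-2M_j}$. So $\Phi_j$ converges uniformly to some $\Phi_\infty$, and
\[ \|\Phi_\infty-\Phi_{j-1}\|_\infty\leq8e^{-\frac32M_j}\sum_{k\geq1}e^{-k}\leq5e^{-\frac32M_j}. \]
Almost every point of $\{S<\infty\}$ lies in only finitely many $U_j$, and there $\Phi_\infty\neq0$ by \eqref{chi}.

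Set $\Phi=\Phi_\infty/5$ and $N_0=0$. For $g\in H^2$, the product $\Phi_{j-1}g$ is the transform of a function vanishing on $(150N_{j-1},\infty)$. If $\widehat f=\Phi g$ and $150N_{j-1}<x\leq150N_j$, Plancherel's theorem gives $r_f(x)\leq\|g\|_2e^{-\frac32M_j}$. Since $M_j\geq M(x/150)$, Claim \ref{claim1} follows. \qed

\subsection{Truncations}\label{sub:trunc}
The rest of this section proves Claim \ref{claim2}. We shall follow the masses of the truncations of $f$ from one scale to the next, and show that mass can be created only where the truncation is already very small.

Fix $\epsilon=1/(30C_0)$ and $L=600/\epsilon$. Take $n_j$ as in \eqref{scales}, with $n_0$ so large that $M(n_0)\geq16$ and $f$ is not zero on $[-n_0,n_0]$. Put
\[ M_j:=M(n_j)/8,\qquad y_j:=M_j/n_{j+1}. \]
Thus $M_{j+1}\geq LM_j$. The numbers $y_j$ need not be monotone.

Let $g_j$ be the transform of $f\one_{(-\infty,n_j]}$. The difference $g_{j+1}-g_j$ has norm $\mathcal O(e^{-8M_j})$ in $L^2$ or in $L^\infty$, according to which tail is assumed small. Hence
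\[ W:=1+|g_0|+\sum_je^{4M_j}|g_{j+1}-g_j| \]
has a Poisson integrable logarithm. Let $\phi_j=\Theta[\log W]g_j$ and $\phi=\Theta[\log W]\widehat f$. Then $e^{in_jz}\phi_j$ is in the unit ball of $H^\infty$, we have $\phi_j\to\phi$ uniformly on $\R$, and
\begin{equation}\label{close}
|\phi_{j+1}(z)-\phi_j(z)|\leq e^{-4M_j+n_{j+1}y},\qquad z\in\H.
\end{equation}
Let $v_j,\alpha_j,m_j,q_j$ belong to $F=\phi_j$ and $\nu=n_j$ in \eqref{riesz}. Since $e^{i(n_j-\alpha_j)z}g_j\in H^2$, the choice of $n_0$ gives $\alpha_j\leq2n_j$.

\subsection{Boxes}
A \emph{$j$-box} is a rectangle $P=[a,b)\times[0,t)$ with $1/n_{j+1}\leq t\leq y_j$ such that
\[ |\phi_j|\geq e^{-M_j}\ \text{ on the rim},\qquad|\phi_j|\geq e^{-2n_{j+1}t}\ \text{ on the top side}. \]
We call $[a,b)$ its \emph{base}. By \eqref{close}, $|\phi_{j+1}/\phi_j-1|\leq e^{-2M_j}$ on the rim, and in particular $|\phi_{j+1}|\geq|\phi_j|/e$ there. Using \eqref{qv} and Lemma \ref{littlewood}, we obtain
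\begin{gather}
v_{j+1}\leq3M_j\ \text{ on the rim},\qquad q_{j+1}(x+it)\leq4n_{j+1}\ \text{ for } a\leq x\leq b,\label{box1}\\
m_{j+1}(P)\leq m_j(P)+2e^{-2M_j}d(P).\label{box2}
\end{gather}
It also follows that $P$ is a $(j+1)$-box if $t\leq y_{j+1}$.

Next we construct a supply of boxes. Divide $\R$ into intervals $I=[ky_j,(k+1)y_j)$. Call the square $I\times[0,y_j)$ \emph{light} if its $m_j$-mass is at most $5\epsilon M_jy_j$. Let $m_j^*$ be the restriction of $m_j$ to the complement in $\overline\H$ of the light squares, and put
\[ p_j(x):=\int\frac{y_j\,dm_j^*(\zeta)}{|x+iy_j-\bar\zeta|^2}. \]
Then
\begin{equation}\label{harnack}
p_j(x)\leq y_jq_j(x+iy_j),\qquad p_j(x')\leq\big(1+|x-x'|/y_j\big)^2p_j(x).
\end{equation}

Call $I$ \emph{good} if $p_j(x_0)\leq\epsilon M_j$ for some $x_0\in I$. The square over a good interval is light, since otherwise it alone would give $p_j>\epsilon M_j$ on $I$. Estimating separately $m_j^*$, the light squares and $\alpha_j$, we find
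\[ y_jq_j(x_0+iy_j)\leq\epsilon M_j+5\epsilon M_j\Big(1+2\sum_{k\geq0}\frac1{1+k^2}\Big)+\frac{2M_j}L\leq30\epsilon M_j=\frac{M_j}{C_0}. \]
By Lemma \ref{cartan}, each good $I$ contains a point $a_I$ such that $v_j(a_I+iy)\leq M_j$ for $0<y\leq y_j$. By the same lemma, for each pair of adjacent good intervals $I<I'$ there is $t\in(y_j/2,y_j)$ such that $v_j\leq M_j$ on $[a_I,a_{I'}]+it$. The rectangles $[a_I,a_{I'})\times[0,t)$ are disjoint $j$-boxes, and $m_j^*$ vanishes on them. We call them the \emph{standard} $j$-boxes.

Let $B_j$ be the complement in $\R$ of the bases of the standard $j$-boxes, and let
\[ G_j:=\{x:\dist(x,B_j)<2y_j\}. \]
Every point of $B_j$ is within $y_j$ of an interval which is not good. So \eqref{harnack} gives
\begin{gather}
p_j\geq\epsilon M_j/16\ \text{ on }G_j,\label{G1}\\
p_j(x)\leq4M_j/L\quad\Longrightarrow\quad\dist(x,G_j)\geq y_j.\label{G2}
\end{gather}
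If a $j$-box has height $t\leq y_{j+1}$, then on its closed base \eqref{box1} and \eqref{harnack} give
\begin{equation}\label{low}
p_{j+1}\leq4n_{j+1}y_{j+1}\leq4M_{j+1}/L.
\end{equation}

\subsection{Conservation of mass}
For $j\geq0$ define
\begin{equation}\label{Tdef}
T_j:=\sum_{k>j}M_k\one_{G_k}\prod_{j<l<k}\one_{\R\setminus B_l}+\log\frac1{|\phi|}\,\prod_{l>j}\one_{\R\setminus B_l},
\end{equation}
with $0\cdot\infty=0$. These functions satisfy
\begin{equation}\label{Trec}
T_j=M_{j+1}\one_{G_{j+1}}+\one_{\R\setminus B_{j+1}}T_{j+1}.
\end{equation}
The next lemma is the main step. It says that the mass in one box accounts for all later scales, with a constant which does not grow with their number.

\begin{lem}\label{main}
With $C_1=32\pi/\epsilon$, every $j$-box $P=[a,b)\times[0,t)$ satisfies
\[ \int_a^bT_j\,dx\leq C_1\big(m_j(P)+e^{-M_j}d(P)\big). \]
\end{lem}

\begin{proof}
For $J\geq j$, define $T^J_j$ by the recursion \eqref{Trec}, starting from $T_J^J=\log(1/|\phi_J|)$. Then $T_j^J\to T_j$ almost everywhere as $J\to\infty$. By Fatou's lemma it suffices to prove the estimate for $T_j^J$, and we use downward induction on $j$. The case $j=J$ follows from the definition of $m_J$.

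Let $j<J$. We shall show that
\begin{equation}\label{step}
\int_a^bT_j^J\,dx\leq C_1\big(m_{j+1}(P)+3e^{-M_{j+1}}d(P)\big).
\end{equation}
By \eqref{box2}, this completes the induction, since $2e^{-2M_j}+3e^{-M_{j+1}}\leq e^{-M_j}$.

If $t\leq y_{j+1}$, then $P$ is a $(j+1)$-box, and its base misses $G_{j+1}$ by \eqref{low} and \eqref{G2}. So \eqref{step} follows from the inductive hypothesis.

Suppose that $y:=y_{j+1}<t$, and let $x\in[a,b)$. A point $\zeta\notin P$ lies to the left of $P$, to the right of it, or above it. Accordingly, $|x+iy-\bar\zeta|$ is at least one of
\[ |a+iy-\bar\zeta|,\qquad|b+iy-\bar\zeta|,\qquad\tfrac12|x+it-\bar\zeta|. \]
By \eqref{qv} and \eqref{box1}, the mass outside $P$ thus contributes to $p_{j+1}(x)$ at most
\[ v_{j+1}(a+iy)+v_{j+1}(b+iy)+4v_{j+1}(x+it)\leq18M_j\leq\epsilon M_{j+1}/32. \]
By \eqref{G1}, the mass inside $P$ contributes at least $\epsilon M_{j+1}/32$ when $x\in G_{j+1}$. The kernel defining $p_{j+1}$ has integral at most $\pi$ in $x$, so
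\begin{equation}\label{cheb}
M_{j+1}\,|G_{j+1}\cap[a,b)|\leq C_1m_{j+1}^*(P).
\end{equation}

Now let $P'$ run through the non-empty intersections of $P$ with the standard $(j+1)$-boxes. Each $P'$ is a $(j+1)$-box. Indeed, its top is part of a standard top, and each of its vertical sides is part of a standard side or of a side of $P$, where $|\phi_{j+1}|\geq e^{-M_j-1}$. The bases of the $P'$ partition $[a,b)\setminus B_{j+1}$. There are at most $(b-a)/y+3$ of them, so $\sum d(P')\leq3d(P)$. Finally, they are disjoint and carry no $m_{j+1}^*$-mass, so
\[ m_{j+1}^*(P)+\sum m_{j+1}(P')\leq m_{j+1}(P). \]
Adding \eqref{cheb} to the inductive estimates for the boxes $P'$ gives \eqref{step}.
\end{proof}

\begin{lem}\label{marc}
Each $T_j$ is Poisson integrable. There is an absolute constant $C_2\geq1$ such that
\[ \int_{|t-x|\geq y_j}\frac{T_j(t)}{(t-x)^2}\,dt\leq C_2n_{j+1},\qquad x\notin B_j. \]
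\end{lem}

\begin{proof}
In this proof $C$ denotes absolute constants. We first show that for all $x\in\R$ and $s\geq y_{j+1}$,
\begin{equation}\label{far}
\int_\R\frac{T_j(t)\,dt}{(t-x)^2+s^2}\leq C\big(q_{j+1}(x+is)+1/s\big).
\end{equation}
The first term in \eqref{Trec} is at most $16p_{j+1}/\epsilon$, and the semigroup property of the Poisson kernel gives
\[ \int_\R\frac{p_{j+1}(t)\,dt}{(t-x)^2+s^2}\leq2\pi q_{j+1}(x+is). \]
The second term lives on the bases of the standard $(j+1)$-boxes $P$. By Lemma \ref{main}, its integral over such a base is at most $C_1(m_{j+1}(P)+3y_{j+1})$. For $t$ in the base and $\zeta\in P$, the quantities $(t-x)^2+s^2$ and $|x+is-\bar\zeta|^2$ are comparable. Summing over $P$ proves \eqref{far}, and with it the Poisson integrability.

Now let $x\notin B_j$. Then $x$ is in the base of a standard $j$-box, and \eqref{box1} gives
\[ q_{j+1}(x+ir)\leq4n_{j+1},\qquad r\geq y_j. \]
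Also $1/y_j\leq n_{j+1}$. So \eqref{far}, with $s=\max(y_j,y_{j+1})$, takes care of the range $|t-x|\geq s$.

It remains to consider $y_j\leq|t-x|<y_{j+1}$. If this range is not empty, then $T_j=T_{j+1}$ on $(x-y_{j+1},x+y_{j+1})$, by \eqref{low} and \eqref{G2}. Let $y_j\leq r\leq y_{j+1}$. Lemma \ref{cartan} provides a rectangle with height in $(r/2,r)$, whose base contains $[x-r,x+r]$ and lies in $[x-2r,x+2r]$, and on whose rim
\[ v_{j+1}\leq4C_0n_{j+1}r\leq n_{j+2}r\leq M_{j+1}. \]
This rectangle is a $(j+1)$-box. By Lemma \ref{main},
\[ \int_{x-r}^{x+r}T_j\,dt\leq C\big(m_{j+1}(D(x,3r))+r\big). \]
Divide by $r^2$ and sum over the numbers $r=2^{-k}y_{j+1}\geq y_j$, $k\geq0$. We find that the remaining range contributes at most $C(q_{j+1}(x+iy_j)+1/y_j)\leq Cn_{j+1}$.
\end{proof}

\subsection{The chain}\label{sub:chain}
Set $R_0=T_0$ and, for $j\geq1$,
\[ R_j=\one_{B_j}T_j,\qquad N_j=C_2n_{j+1}. \]
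By \eqref{scales}, $M_j\geq M^{[c]}(N_j)$ with $c=1/(8C_2L)$. By \eqref{Trec} and induction,
\[ S_j=\sum_{k=1}^jM_k\one_{G_k}+T_j, \]
so $S_{j-1}\geq T_{j-1}\geq M_j$ on $G_j$. If the integral in \eqref{chain} exceeds $N_j$, then $\dist(x,B_j)<y_j$ by Lemma \ref{marc}, and so $(x-y_j,x+y_j)\subset G_j$. As $M_j/N_j\leq y_j$, we have an $M^{[c]}$-chain.

At a point lying in infinitely many $B_j$ we have $S=\infty$. At any other point, $T_j\geq\log(1/|\phi|)$ for large $j$. Thus $e^{-S}\leq|\phi|\leq|\widehat f|$.

Finally, let $x$ be a point at which all $\phi_j$ have vertical limits, and these converge to $\phi(x)\neq0$. Put $\kappa=1+\log(1/|\phi(x)|)$ and $\eta_j=\min(y_j,\kappa/n_j)$. Write $\phi_j=\phi_0+\sum_{k<j}(\phi_{k+1}-\phi_k)$. By \eqref{close}, the $k$-th difference is at most $e^{\kappa-4M_k}$ at $x+i\eta_j$. Dominated convergence gives $\phi_j(x+i\eta_j)\to\phi(x)$. Hence, for large $j$,
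\begin{equation}\label{goodpoint}
p_j(x)\leq y_jq_j(x+i\eta_j)\leq y_j(n_j+\kappa/\eta_j)\leq2n_jy_j+\kappa\leq4M_j/L.
\end{equation}
By \eqref{G2}, the point $x$ lies in only finitely many $G_j$, and so $S(x)<\infty$. The chain therefore carries $|\widehat f|$. This proves Claim \ref{claim2} and Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{B}}

\subsection{From Carleson sets to chains}
Replacing $M$ by $M(150\,\cdot)$ multiplies $h$ by at most $150$. By Proposition \ref{prop:modulus}, it thus suffices to show that $w\one_E$ is carried by an $M$-chain whenever $E$ is $h$-Carleson and $\log w$ is integrable on $E$.

Take $n_j$ from \eqref{scales} with $L=2$, and set
\[ N_j=n_{j+1}/2,\qquad M_j=2M(n_j),\qquad Y_j=3\sum_{k\geq j}\frac{M_{k+1}}{N_k}=12\sum_{k>j}\frac{M(n_k)}{n_k}\leq24\,\tau(n_{j+1}). \]
Then $M_j\geq M(N_j)$, and both sequences at least double at each step.

Choose numbers $x_\ell$ such that $\sum M(x_\ell)(|\ell|+\tau(x_\ell))<\infty$, the sum being over the bounded complementary intervals $\ell$ of $E$. Only finitely many $x_\ell$ are less than $n_1$, and we replace those by $n_1$. Define $j(\ell)$ by $n_{j(\ell)}\leq x_\ell<n_{j(\ell)+1}$, and put $j(\ell)=1$ for the two unbounded intervals. Let $\ell^j$ be the open $Y_j$-neighbourhood of $\ell$, and set
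\[ R_0=\one_E\log^+\frac1w+\sum_\ell M_{j(\ell)}\one_{\ell^{j(\ell)}},\qquad R_j=M_{j+1}\one_{H_j},\qquad H_j=\bigcup_{j(\ell)\leq j}\ell^{j+1}. \]
For bounded $\ell$ we have $M_{j(\ell)}|\ell^{j(\ell)}|\leq2M(x_\ell)(|\ell|+48\tau(x_\ell))$, so $R_0$ is Poisson integrable.

If the integral in \eqref{chain} exceeds $N_j$, then $\dist(x,H_j)<2M_{j+1}/N_j$. Since $Y_j-Y_{j+1}=3M_{j+1}/N_j$, the $M_j/N_j$-neighbourhood of $x$ lies in some $\ell^j$ with $j(\ell)\leq j$. There $R_0\geq M_j$ or $R_{j-1}\geq M_j$. So we have a chain.

Clearly $S=\infty$ off $E$, and $e^{-S}\leq w$ on $E$. Almost every $x\in E$ has $R_0(x)<\infty$ and is not an endpoint of any $\ell$. Such a point lies in finitely many $\ell^{j(\ell)}$. As $Y_j\to0$, it lies in finitely many $H_j$, and $S(x)<\infty$.

\subsection{From chains to Carleson sets}
Let $f\in\D(M)$ be non-zero, and put $\widetilde M(x)=\min(M(x),\sqrt{1+x})$. By \eqref{reg}, $\int_x^\infty\widetilde M(t)t^{-2}dt\leq C'\widetilde M(x)/x$ for $x\geq1$. Claim \ref{claim2} gives an $\widetilde M^{[c]}$-chain carrying $|\widehat f|$. Put $x_j=cN_j$ and $y_j=c^2\widetilde M(x_j)/x_j\leq M_j/N_j$. Since $x_{j+1}\geq2x_j$, for large $j$ we have
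\begin{equation}\label{geom}
\sum_{k\geq j}y_k\leq2C'y_j.
\end{equation}
Let $\mathcal I_j$ be the family of intervals $(x-y_j,x+y_j)$ such that the integral in \eqref{chain} exceeds $N_j$ at $x$. On each of them $S_{j-1}\geq c\widetilde M(x_j)$, and outside their union $R_j=0$.

Fix a large integer $J$. Call $I\in\mathcal I_j$, $j\geq J$, \emph{primary} if it meets no member of $\mathcal I_k$ for $J\leq k<j$. On such an interval $S_{J-1}=S_{j-1}\geq c\widetilde M(x_j)$. Primary intervals with different $j$ are disjoint. Let $\mathcal P$ be a maximal disjoint family of primary intervals.

Every member of $\bigcup_{j\geq J}\mathcal I_j$ is linked to a primary interval by a sequence of overlapping intervals with strictly decreasing indices. That primary interval meets some $P\in\mathcal P$ of the same index. By \eqref{geom}, the original interval lies in the concentric dilate $\lambda P$, where $\lambda=1+4C'$. Consequently $S=S_{J-1}$ on the compact set
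\[ E_J:=[-J,J]\setminus\bigcup_{P\in\mathcal P}\lambda P, \]
and $\log|\widehat f|$ is integrable on $E_J$.

Let $j(P)$ be the index of $P$. Summing over those $P\in\mathcal P$ which lie in $[-J,J]$, we get
\[ \sum_P2c^3\frac{\widetilde M(x_{j(P)})^2}{x_{j(P)}}\leq\int_{-J}^JS_{J-1}\,dx<\infty. \]
So, for all but finitely many of these $P$, at $x=x_{j(P)}$ we have $\widetilde M(x)=M(x)<\sqrt x/C$. The second alternative in \eqref{reg} then holds, and
\[ h(|\lambda P|)\leq M(x)\big(2\lambda c^2M(x)/x+\tau(x)\big)\leq(2\lambda c^2+C)\,\widetilde M(x)^2/x. \]
Thus $\sum h(|\lambda P|)<\infty$. Each bounded complementary interval of $E_J$ is a union of intervals $\lambda P$, and $h(s)/s$ is non-increasing. It follows that $E_J$ is $h$-Carleson.

Finally, let $x$ be a density point of $\{S\leq A\}$ for some $A$. For large $J$ we have $S>A$ on every $P\in\mathcal P$, and the lengths of these intervals tend to zero uniformly as $J\to\infty$. Hence $x\in E_J$ for large $J$. The sets $E_J$ therefore cover almost all of $\{S<\infty\}$, which is $\{\widehat f\neq0\}$ up to a null set. \qed

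\section{Proof of Theorem \ref{C}}

\subsection{The threshold for clumping}
The first statement of (a) is Theorem \ref{B} for the rate $\delta\sqrt{1+x}$ with small $\delta$.

Suppose that $\liminf M(x)/\sqrt x=0$. The same is true of $M(150\,\cdot)$, so by Proposition \ref{prop:modulus} it suffices to find an $M$-chain carrying a positive weight in $L^2$ without clumps. Enumerate the rationals as $t_1,t_2,\dots$. Choose $N_j$ with $N_{j+1}\geq2N_j$ so that $M_j:=M(N_j)$ satisfies $2^j\leq M_j\leq8^{-j}\sqrt{N_j}$. With $s_j=2^j/\sqrt{N_j}$, put
\[ R_0=\log(1+|t|)+\sum_jM_j\one_{[t_j-3s_j,t_j+3s_j]},\qquad R_j=\tfrac12N_js_j\one_{[t_j-s_j,t_j+s_j]}. \]
Since $M_js_j\leq4^{-j}$, the function $R_0$ is Poisson integrable. The integral in \eqref{chain} is at most $N_j$ when $|x-t_j|\geq2s_j$, and $M_j/N_j\leq s_j$. So this is a chain. As $\sum s_j<\infty$, its sum $S$ is finite almost everywhere. On the other hand $\int R_j=4^j$, and every interval contains the supports of infinitely many $R_j$. The weight $w=e^{-S}$ is as required. \qed

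\begin{remark}\label{rem:reg}
Let $b_k=2^{4^k}$, $k\geq1$. Put $M=b_k/k^2$ on $[b_k,b_{k+1})$ and $M=b_1$ on $[0,b_1)$. Then $\tau(1)<\infty$, and $M\tau\geq b_k/(k+1)^4$ on $[b_k,b_{k+1})$. So $\inf h>0$, and every weight satisfying the condition of Theorem \ref{B} is clumped. But $\liminf M(x)/\sqrt x=0$, so $\D(M)$ contains a non-zero function without spectral clumps.
\end{remark}

\subsection{Integrability on every interval}
If $M(x_j)\leq A\sqrt{x_j}$ along a sequence with $x_{j+1}\geq4x_j$, then $\ell_j=2A/\sqrt{x_j}$ satisfies \eqref{ladder}. Together with (a), this proves (b) when $\liminf M(x)/\sqrt x=0$. From now on we assume that $M(x)\geq\delta\sqrt x$ for some $\delta>0$.

\emph{A sequence gives a function.} If $(x_j,\ell_j)$ satisfies \eqref{ladder} for $M$, then $(x_j/150,150\ell_j)$ does so for $M(150\,\cdot)$. So again it is enough to construct an $M$-chain. Let $N_j=x_j$, $M_j=M(x_j)$, $I_j=(-8\ell_j,8\ell_j)$, and
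\[ R_0=\log(1+|t|)+M_1\one_{I_1},\qquad R_j=M_{j+1}\one_{I_{j+1}}. \]
By \eqref{ladder}, $y_j:=M_j/N_j\leq\ell_j$. Treating the cases $\ell_{j+1}\geq\ell_j/2$ and $\ell_{j+1}<\ell_j/2$ separately, we also get $y_j\leq2(\ell_j-\ell_{j+1})$. For $|x|\geq8\ell_j-y_j$, the integral in \eqref{chain} therefore equals
\[ \frac{16\ell_{j+1}M_{j+1}}{x^2-64\ell_{j+1}^2}\leq\frac{16\ell_{j+1}M_{j+1}}{42\ell_j(\ell_j-\ell_{j+1})}\leq N_j. \]
For all other $x$, the interval $(x-y_j,x+y_j)$ lies in $I_j$, where $R_{j-1}\geq M_j$. So we have a chain. It carries the non-zero weight $w=e^{-S}$, and $\int_{I_1}S\geq\sum M_j^2/x_j=\infty$.

\emph{A function gives a sequence.} Let $f\in\D(M)$ be non-zero. We use the notation of Sections \ref{sub:trunc}--\ref{sub:chain}.

We first observe that an endpoint $a$ of the base of a $j$-box lies in no $G_k$ with $k>j$. Indeed, $p_{j+1}(a)\leq4M_{j+1}/L$. This follows from \eqref{low} if the height of the box is at most $y_{j+1}$, and from \eqref{box1} and \eqref{qv} otherwise. So $\dist(a,G_{j+1})\geq y_{j+1}$. Moreover $a$ is an endpoint of the base of a $(j+1)$-box, namely the same box or one of the boxes $P'$ in the proof of Lemma \ref{main}. The observation follows by induction. It implies that, for $k>j$, \emph{each component of $G_k$ is contained in $B_j$ or disjoint from it}.

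By \eqref{goodpoint} and \eqref{G2}, there are $x_0$ and $j_0$ such that $\dist(x_0,G_k)\geq y_k$ for all $k>j_0$. Suppose that $\log|\widehat f|$ is not integrable on $I=[x_0-X,x_0+X]$, and let $I^*=[x_0-2X,x_0+2X]$. A \emph{node} is a pair $(k,J)$, where $k>j_0$ and $J$ is a component of $G_k$ which meets $I$. For a node we have $y_k\leq X$, and hence $|J\cap I^*|\geq y_k$. There are infinitely many nodes, since otherwise $\log(1/|\phi|)=T_j$ on $I$ for large $j$, and $T_j$ is locally integrable.

Given a node $(k,J)$, let $j$ be the largest index with $j_0<j<k$ and $J\subset B_j$. The \emph{parent} of the node is $(j,J')$, where $J'$ is the component of $G_j$ containing $J$. If there is no such index, the parent is a common root, to which we assign $j=j_0$. By \eqref{Tdef} and the observation above,
\[ T_j\geq\sum M_k\one_J, \]
the sum being over the children $(k,J)$ of a given parent of index $j$. By \eqref{scales} and our assumption on $M$, the numbers $M_k|J\cap I^*|\geq M_ky_k$ are bounded away from zero. So every parent has finitely many children, and K\"onig's lemma gives an infinite branch.

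Let $(j,J')$ and $(k,J)$ be consecutive nodes on this branch, and put $\ell'=|J'\cap I^*|$ and $\ell=|J\cap I^*|$. The endpoint $x$ of $J'$ nearest to $x_0$ lies in $I\setminus G_j$, so the integral in \eqref{chain} is at most $N_j$ there. Since $R_j\geq M_k$ on $J$ and $d:=\dist(x,J)\leq\ell'-\ell$, we obtain
\[ M_k\ell\leq N_j\,d(d+\ell)\leq N_j\,\ell'(\ell'-\ell). \]
Assign to each node $(k,J)$ of the branch the pair $\big(n_{k+1}/L,\ 8C_2L^2|J\cap I^*|\big)$. Since $M(n_{k+1}/L)<8LM_k$ and $N_k=C_2n_{k+1}$, the last inequality and the bound $|J\cap I^*|\geq y_k$ show that these pairs satisfy \eqref{ladder}. \qed

\begin{remark}\label{rem:volberg}
Suppose that $M(x)/\sqrt x$ is non-decreasing for large $x$ and that \eqref{ladder} holds. If $\ell_{j+1}\geq\ell_j/2$, then $\ell_j-\ell_{j+1}\geq M(x_{j+1})/(2x_j)$. Otherwise $x_j\ell_j^2\geq M(x_{j+1})^2/x_{j+1}$. In both cases, for large $j$,
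\[ \int_{x_j}^{x_{j+1}}\frac{M(t)}{t^2}\,dt\leq4(\ell_j-\ell_{j+1}), \]
and so $\tau(1)<\infty$. Thus for such rates $\tau(1)=\infty$ forces $\log|\widehat f|$ to be locally integrable for every non-zero $f\in\D(M)$. This is the Volberg--Brennan condition.
\end{remark}

\begin{thebibliography}{99}
\bibitem{aleks} A.~B. Aleksandrov, The existence of inner functions in the ball, \emph{Mat. Sb.} 118 (1982), 147--163.
\bibitem{bm} L.~Bergqvist and B.~Malman, Distributing mass under a pointwise bound and an application to weighted polynomial approximation, arXiv:2408.05222.
\bibitem{bv} A.~Borichev and A.~Volberg, Uniqueness theorems for almost analytic functions, \emph{Leningrad Math. J.} 1 (1990), 157--190.
\bibitem{garnett} J.~Garnett, \emph{Bounded analytic functions}, Springer, 2007.
\bibitem{khr} S.~V. Khrushchev, The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals, \emph{Trudy Mat. Inst. Steklov.} 130 (1978), 124--195.
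\bibitem{koosis} P.~Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.
\bibitem{km} T.~L. Kriete and B.~D. MacCluer, Mean-square approximation by polynomials on the unit disk, \emph{Trans. Amer. Math. Soc.} 322 (1990), 1--34.
\bibitem{revisit} B.~Malman, Revisiting mean-square approximation by polynomials in the unit disk, arXiv:2304.01400.
\bibitem{shift} B.~Malman, Shift operators, Cauchy integrals and approximations, arXiv:2308.06495.
\bibitem{clump} B.~Malman, Spectral clumping for functions decreasing rapidly on a half-line, arXiv:2310.20188.
\bibitem{critical} B.~Malman, A critical majorant for the Khinchin--Ostrowski property, arXiv:2506.06911.
\bibitem{volberg} A.~Volberg, The logarithm of an almost analytic function is summable, \emph{Dokl. Akad. Nauk SSSR} 265 (1982), 1297--1302.
\end{thebibliography}

\end{document}
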